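\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\avg}{\Xint-}

\begin{document}

\title[A short proof of global Sobolev regularity]{A short proof of global Sobolev regularity for general elliptic equations of $p$-Laplacian type}
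\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global gradient estimate of Byun, Palagachev and Shin for bounded weak solutions of
$$
\dv\ba(x,u,Du)=\dv(|F|^{p-2}F)
$$
in Reifenberg flat domains, with $\ba$ small-BMO in $x$ and H\"older continuous in $u$. A single test function, built from a logarithmic cut-off and controlled by Hardy's inequality, freezes the nonlinearity and flattens the boundary at once. The proof needs no Gehring lemma, no compactness argument and no maximal function, and it is the same for all $p>1$. It also shows that the admissible BMO and flatness constant is independent of the bound on the solution and of the modulus of continuity in $u$.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of divergence form elliptic equations are constructed in the energy space, and a basic task of regularity theory is to decide when their gradient is as integrable as the data. For nonlinear equations with discontinuous coefficients this is usually done by the method of Caffarelli and Peral \cite{CP}: on suitable balls, the solution is shown to be close in energy to a Lipschitz function. Most of the work lies in this approximation, especially when the boundary is rough and the operator depends on the solution itself.

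This note concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\dv\ba(x,u,Du)=\dv(|F|^{p-2}F) & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$ and $\Omega\subset\mr^n$, $n\ge2$, is a bounded Reifenberg flat domain. The aim is a simple proof that $F\in L^{pq}$ implies $Du\in L^{pq}$ for bounded solutions and $q>1$.

For $\ba=\ba(x,\xi)$, global estimates of this kind are due to Byun and Wang \cite{BW} in the linear case and to Byun and Ryu \cite{BR} for $p$-growth. Nguyen and Phan \cite{NP} obtained interior estimates when $\ba$ is Lipschitz in $u$. The global theorem with H\"older dependence on $u$, which we reprove, is the main result of Byun, Palagachev and Shin \cite{BPS}. Mere continuity in $u$ is treated in the journal version \cite{BPS2} and, in weighted Morrey spaces, by Di~Fazio and Nguyen \cite{DN} and Nguyen \cite{N}. Baasandorj, Byun and Lee \cite{BBL} extend the estimate to Orlicz growth.

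The proofs in \cite{BPS} and \cite{N} embed \eqref{P} in a two-parameter family of equations and pass through a chain of reference problems, which remove $F$, freeze $u$ and $x$, and flatten the boundary. The freezing errors are multiplied by gradients not known to be bounded, so a Gehring-type theorem up to the rough boundary is required. The flattening is done by compactness; in \cite{BPS} this step is taken from \cite{BR}.

Here $u$ is compared directly with the solution $v$ of an autonomous equation in a ball cut by a half-space. We use a cut-off function $\eta$ with $|D\eta|\le\tau/d$, where $d$ is the distance to the sphere and $\tau$ is small. Hardy's inequality makes the term containing $D\eta$ small, although $u-v$ is not known to be small. On the support of $\eta$ the gradient of $v$ is bounded, so the errors caused by $x$, by $u$ and by the boundary only have to be small in $L^1$. This replaces both higher integrability and compactness. It remains to see that $u$ has small mean oscillation on every ball where there is something to prove, which follows from one comparison on a larger ball. The only regularity results quoted are the classical H\"older estimate for measurable coefficients and the Lipschitz estimate for autonomous equations in balls and half-balls.

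Several ideas are borrowed. The use of the H\"older estimate on a much larger ball comes from \cite{BPS}. Letting the coefficient error fall on a bounded gradient goes back to \cite{BW}, where the cut-off term is made small by compactness. A cut-off in a thin strip along a Reifenberg boundary, combined with a Hardy inequality, was used for linear systems by Dong and Kim \cite{DK}. The covering argument is the exit time method of Acerbi and Mingione \cite{AM}. Logarithmic cut-offs are classical; the contribution of this note is their use in the comparison estimate, Lemma~\ref{L:hardy}, and the shortening that results.

Section~\ref{S2} contains the hypotheses and the theorem, and Section~\ref{S3} some elementary properties of the equation. The comparison estimates are proved in Section~\ref{S4} and the theorem in Section~\ref{S5}. Section~\ref{S6} covers nonlinearities that are only continuous in $u$.

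\section{Hypotheses and main results}\label{S2}

We write $B_\rho(y)$ for an open ball, $\Omega_\rho(y)=\Omega\cap B_\rho(y)$, $\overline f_E=\avg_Ef\,dx$ for an integral average, and $p'=p/(p-1)$. The datum $F$ and all functions in spaces $W^{1,p}_0$ are extended by zero to $\mr^n$. Unless otherwise stated, $C$ denotes constants depending only on $n$, $p$ and the constant $\gamma$ below.

\begin{definition}\label{D:flat}
The domain $\Omega$ is $(\delta,R)$-Reifenberg flat if, for all $x_0\in\partial\Omega$ and $\rho\in(0,R)$, there are orthonormal coordinates centered at $x_0$ in which
$$
B_\rho(x_0)\cap\{x_n>\delta\rho\}\subset\Omega_\rho(x_0)\subset\{x_n>-\delta\rho\}.
$$
\end{definition}

Let $\ba\colon\mr^n\times\mr\times\mr^n\to\mr^n$ be a Carath\'eodory map, continuously differentiable in $\xi\ne0$, and let $M>0$. The assumptions are those of \cite{BPS}. The first two are required for a.a.\ $x\in\Omega$ and all values of the other variables.

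\medskip
$\bullet$ \textit{Uniform ellipticity:} for some $\gamma>0$,
\begin{equation}\label{ell}
\begin{cases}
\langle D_\xi\ba(x,z,\xi)\zeta,\zeta\rangle\ge\gamma|\xi|^{p-2}|\zeta|^2,\\
|\ba(x,z,\xi)|+|\xi||D_\xi\ba(x,z,\xi)|\le\gamma^{-1}|\xi|^{p-1}.
\end{cases}
\end{equation}

$\bullet$ \textit{H\"older continuity:} for some $\Gamma>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{hol}
|\ba(x,z_1,\xi)-\ba(x,z_2,\xi)|\le\Gamma|z_1-z_2|^\alpha|\xi|^{p-1}.
\end{equation}

$\bullet$ \textit{$(\delta,R)$-vanishing property:} for every ball $B$ of radius at most $R$ and every $z\in[-M,M]$,
\begin{equation}\label{bmo}
\avg_B\Theta_B(x,z)\,dx\le\delta,\qquad
\Theta_B(x,z):=\sup_{\xi\ne0}\frac{|\ba(x,z,\xi)-\overline\ba_B(z,\xi)|}{|\xi|^{p-1}},
\end{equation}
where $\overline\ba_B(z,\xi)$ is the average of $\ba(\cdot,z,\xi)$ over $B$.

\medskip
A weak solution of \eqref{P} is a function $u\in W^{1,p}_0(\Omega)$ satisfying
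$$
\int_\Omega\langle\ba(x,u,Du),D\varphi\rangle\,dx=\int_\Omega\langle|F|^{p-2}F,D\varphi\rangle\,dx
\quad\text{for all }\varphi\in W^{1,p}_0(\Omega).
$$

\begin{theorem}\label{T}
For every $q\in(1,\infty)$ there is $\delta=\delta(\gamma,n,p,q)>0$ with the following property. Assume \eqref{ell}, \eqref{hol} and \eqref{bmo}, and let $\Omega$ be $(\delta,R)$-Reifenberg flat. If $|F|^p\in L^q(\Omega)$ and $u$ is a weak solution of \eqref{P} with $\|u\|_{L^\infty(\Omega)}\le M$, then $|Du|^p\in L^q(\Omega)$ and
\begin{equation}\label{main}
\int_\Omega|Du|^{pq}\,dx\le C\Big(1+\frac{|\Omega|}{R^n}\Big)^{q-1}\int_\Omega|F|^{pq}\,dx,
\end{equation}
where $C=C(\gamma,\alpha,n,p,q,\Gamma,M)$.
\end{theorem}

This contains \cite[Theorem~2.2]{BPS}. There the radius $R$ is regarded as normalized and is not listed in the constant, which it enters through the covering argument; for $R\ge1$ the constant in \eqref{main} depends on exactly the quantities listed there. In \cite{BPS} and \cite{N} the number $\delta$ also depends on $M$ and on the modulus of continuity in $z$, while here it does not.

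\section{Structure and normalization properties}\label{S3}

From now on $u$ is a fixed weak solution with $|u|\le M$. For $x\in\Omega$ put
$$
\bb(x,\xi)=\ba(x,u(x),\xi),\qquad E(x,\xi,\zeta)=\langle\bb(x,\xi)-\bb(x,\zeta),\xi-\zeta\rangle .
$$
Integrating \eqref{ell} along segments gives $E\ge0$ and $\langle\bb(x,\xi),\xi\rangle\ge\frac{\gamma}{p-1}|\xi|^p$. Hence
$$
E(x,\xi,\zeta)\ge\tfrac{\gamma}{p-1}|\xi|^p-\gamma^{-1}\big(|\xi|^{p-1}|\zeta|+|\zeta|^{p-1}|\xi|\big),
$$
and Young's inequality yields $C_0=C_0(\gamma,p)\ge1$ such that
\begin{equation}\label{E}
|\xi|^p\le C_0\big(E(x,\xi,\zeta)+|\zeta|^p\big).
\end{equation}
We need no finer form of monotonicity, so the cases $p<2$ and $p\ge2$ are never separated. Three more standard facts will be used.

\medskip
$\bullet$ Testing \eqref{P} with $u$ gives
\begin{equation}\label{energy}
\int_\Omega|Du|^p\,dx\le C\int_\Omega|F|^p\,dx.
\end{equation}

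$\bullet$ Let $U$ be a bounded open set and let $\mathbf c(x,\xi)$ satisfy \eqref{ell} for a.a.\ $x\in U$. By the Minty--Browder theorem there is $h\in u+W^{1,p}_0(U)$ with $\dv\mathbf c(x,Dh)=0$ in $U$. We call $h$ the \textit{$\mathbf c$-replacement of $u$ in $U$}; it equals $u$ outside $U$. Testing with $h-u$ gives
\begin{equation}\label{repl}
\|Dh\|_{L^p(U)}\le C\|Du\|_{L^p(U)}.
\end{equation}

$\bullet$ For $y\in\mr^n$ and $\rho,\lambda>0$, replacing $u$, $F$, $\bb$ by
\begin{equation}\label{scale}
\frac{u(y+\rho x)}{\lambda\rho},\qquad\frac{F(y+\rho x)}{\lambda},\qquad\frac{\bb(y+\rho x,\lambda\xi)}{\lambda^{p-1}}
\end{equation}
preserves \eqref{ell} and the equation $\dv\bb(x,Du)=\dv(|F|^{p-2}F)$. It turns a $(\delta,R)$-Reifenberg flat domain into a $(\delta,R/\rho)$-Reifenberg flat one.

\section{Comparison estimates}\label{S4}

The goal of this section is the following estimate, which covers interior and boundary balls alike.

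\begin{lemma}\label{L:main}
There is $N=N(\gamma,n,p)\ge1$ with the following property. For every $\varepsilon\in(0,1)$ there are $\delta=\delta(\gamma,n,p,\varepsilon)>0$, and constants $\sigma\ge2$ and $\kappa\in(0,1)$ depending only on $\gamma,\alpha,n,p,\Gamma,M,\varepsilon$, such that the following holds. Assume \eqref{ell}--\eqref{bmo} and let $\Omega$ be $(\delta,R)$-Reifenberg flat. If $y\in\Omega$, $0<\rho<R/\sigma$, $\lambda>0$ and
\begin{equation}\label{hyp}
\avg_{B_s(y)}\big(|Du|^p+\kappa^{-p}|F|^p\big)\,dx\le\lambda^p\qquad\text{for }s=\rho\text{ and }s=\sigma\rho,
\end{equation}
then
\begin{equation}\label{concl}
\int_{B_{\rho/2}(y)\cap\{|Du|>N\lambda\}}|Du|^p\,dx\le\varepsilon\lambda^p|B_\rho|.
\end{equation}
\end{lemma}

It will follow from Lemmas~\ref{L:alt} and \ref{L:hardy}. The first of them rests on the De~Giorgi--Moser estimate, in its interior and boundary forms.

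\begin{proposition}[{\cite{T}, \cite[Chapter~7]{G}, \cite[Theorems~4.11 and 4.19]{MZ}}]\label{P:holder}
Let $\Omega$ be $(\frac18,R)$-Reifenberg flat, $y\in\Omega$ and $0<t\le s<R$. If $h\in W^{1,p}_0(\Omega)$ is bounded and $\dv\bb(x,Dh)=0$ in $\Omega_s(y)$, then
$$
\osc_{B_t(y)}h\le C(t/s)^\beta\|h\|_{L^\infty(\Omega)},\qquad\beta=\beta(\gamma,n,p)>0.
$$
\end{proposition}

This uses only the growth and coercivity of $\bb$ and the bound $|B_t(x_0)\setminus\Omega|\ge c(n)|B_t|$ for $x_0\in\partial\Omega$, $t<R$. The references treat balls contained in $\Omega$ and balls centered on $\partial\Omega$, and these cases combine as usual. Let $e=\operatorname{dist}(y,\partial\Omega)$. If $e\ge s/4$, the interior estimate suffices. Otherwise the boundary estimate at a nearest boundary point gives the claim for $t\ge e$, and the interior estimate in $B_e(y)$ extends it to $t<e$.

\begin{lemma}\label{L:alt}
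Let $\Omega$ be $(\frac18,R)$-Reifenberg flat. Given $\varepsilon,\mu\in(0,1)$, there are $\sigma\ge2$ and $\kappa\in(0,1)$, depending only on $\gamma,n,p,M,\varepsilon,\mu$, such that if $y\in\Omega$, $0<\rho<R/\sigma$ and \eqref{hyp} holds, then
$$
\avg_{B_\rho(y)}|Du|^p\,dx\le\varepsilon\lambda^p\qquad\text{or}\qquad\avg_{B_\rho(y)}|u-\overline u_{B_\rho(y)}|\,dx\le\mu.
$$
\end{lemma}

\begin{proof}
All balls are centered at $y$. Let $h$ be the $\bb$-replacement of $u$ in $\Omega_{\sigma\rho}$. Testing with $(\pm h-M)_+$ shows that $|h|\le M$. Testing the equations of $u$ and $h$ with $u-h$, and using \eqref{hyp} and \eqref{repl}, we get
$$
\int_{\Omega_{\sigma\rho}}E(x,Du,Dh)\,dx=\int_{\Omega_{\sigma\rho}}\langle|F|^{p-2}F,Du-Dh\rangle\,dx\le C\kappa^{p-1}\lambda^p|B_{\sigma\rho}|.
$$
Let $k=h(y)$ if $B_{2\rho}\subset\Omega$. Otherwise let $k=0$; in this case $h$ vanishes on a subset of $B_{2\rho}$ of positive measure. In both cases $|h-k|\le CM\sigma^{-\beta}$ in $B_{2\rho}$ by Proposition~\ref{P:holder}. Take $\chi\in C_0^\infty(B_{2\rho})$ with $0\le\chi\le1$, $\chi=1$ on $B_\rho$ and $|D\chi|\le2/\rho$. The test function $\chi^p(h-k)$ is admissible and gives the Caccioppoli inequality
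$$
\avg_{B_\rho}|Dh|^p\,dx\le C\rho^{-p}\avg_{B_{2\rho}}|h-k|^p\,dx\le C\big(M\sigma^{-\beta}/\rho\big)^p.
$$
By \eqref{E}, the two estimates imply
\begin{equation}\label{two}
\avg_{B_\rho}|Du|^p\,dx\le C\sigma^n\kappa^{p-1}\lambda^p+C\big(M\sigma^{-\beta}/\rho\big)^p.
\end{equation}
For a given $\sigma$, choose $\kappa$ so that the first term on the right is at most $\varepsilon\lambda^p/2$. If the first alternative of the lemma fails, this term can be absorbed on the left. Poincar\'e's inequality then gives
$$
\avg_{B_\rho}|u-\overline u_{B_\rho}|\,dx\le C\rho\Big(\avg_{B_\rho}|Du|^p\,dx\Big)^{1/p}\le CM\sigma^{-\beta},
$$
which is at most $\mu$ if $\sigma$ is large enough.
\end{proof}

The second lemma uses the Lipschitz estimate for autonomous equations.

\begin{proposition}[{\cite{D}, \cite{To}, \cite[Lemma~5.1]{L2}; \cite[Lemma~5]{L} for half-balls}]\label{P:lip}
Let $\bA=\bA(\xi)$ satisfy \eqref{ell}. If $v\in W^{1,p}(B_{3s})$ solves $\dv\bA(Dv)=0$ in $B_{3s}$, then
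$$
\|Dv\|^p_{L^\infty(B_s)}\le C\avg_{B_{3s}}|Dv|^p\,dx.
$$
The same holds with half-balls $B_s^+$, $B_{3s}^+$ in place of $B_s$, $B_{3s}$, provided $v$ vanishes on the flat part of $\partial B_{3s}^+$.
\end{proposition}

We also need Hardy's inequality in the unit ball (see, e.g., \cite{MMP}):
\begin{equation}\label{hardy}
\|\phi/d\|_{L^p(B_1)}\le C\|D\phi\|_{L^p(B_1)}\quad\text{for }\phi\in W_0^{1,p}(B_1),\qquad d(x):=1-|x|.
\end{equation}

\begin{lemma}\label{L:hardy}
There is $N=N(\gamma,n,p)\ge1$ such that for every $\varepsilon\in(0,1)$ there is $\delta=\delta(\gamma,n,p,\varepsilon)\in(0,\frac18)$ with the following property. Let $\Omega$ be $(\delta,R)$-Reifenberg flat, $y\in\Omega$, $0<\rho<R/2$ and $B=B_\rho(y)$. Suppose that
\begin{equation}\label{close}
|\bb(x,\xi)-\bA(\xi)|\le\theta(x)|\xi|^{p-1}\ \text{ for a.a. }x\in\Omega\cap B,\qquad\int_{\Omega\cap B}\theta\,dx\le3\delta|B|,
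\end{equation}
for some $\bA=\bA(\xi)$ satisfying \eqref{ell}, and that
$$
\avg_B|Du|^p\,dx\le\lambda^p,\qquad\avg_B|F|^p\,dx\le\delta^p\lambda^p.
$$
Then \eqref{concl} holds.
\end{lemma}

\begin{proof}
The statement involves $\ba$ only through $\bb$. Applying \eqref{scale}, and scaling $\bA$ like $\bb$, we may assume $B=B_1(0)$, $\lambda=1$ and $R>2$. Norms $\|\cdot\|_p$ are taken over $B$.

\smallskip
\textbf{Step 1: the comparison function.}
There is an affine function $\ell$ with $|D\ell|=1$ such that
$$
B\cap\{\ell>4\delta\}\subset\Omega\cap B\subset U:=B\cap\{\ell>0\}.
$$
Indeed, if $B\subset\Omega$, take $\ell=x_n+2$. Otherwise pick $x_0\in B\cap\partial\Omega$ and take $\ell=x_n+2\delta$ in the coordinates that Definition~\ref{D:flat} provides for $B_2(x_0)\supset B$.

Let $v$ be the $\bA$-replacement of $u$ in $U$. Then $v=u=0$ in $B\setminus U$, $u-v\in W^{1,p}_0(B)$, and $\|Dv\|_p\le C$ by \eqref{repl}. Moreover,
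\begin{equation}\label{Dv}
|Dv|\le Cd^{-n/p}\quad\text{a.e. in }B.
\end{equation}
To see this at $x\in U$, apply Proposition~\ref{P:lip} in $B_{d(x)/4}(x)$ if $\ell(x)\ge d(x)/4$. If not, apply it in the half-ball of radius $3d(x)/4$ centered at the projection of $x$ on $\{\ell=0\}$.

To obtain a function vanishing in $B\setminus\Omega$, put
$$
w=\min\Big\{1,\Big(\frac{\ell}{4\delta}-1\Big)_+\Big\}\,v,\qquad S=B\cap\{0<\ell<8\delta\}.
$$
Then $w=0$ where $\ell\le4\delta$, $w=v$ in $B\setminus S$, and $|S|\le C\delta$. If $x\in S$ and $d(x)\ge16\delta$, the shortest segment from $x$ to $\{\ell=0\}$ has length less than $8\delta$, and $d\ge d(x)/2$ on it. Thus \eqref{Dv} gives $|v(x)|\le C\delta\,d(x)^{-n/p}$. Consequently
\begin{equation}\label{Dw}
|Dv|+|Dw|+\delta^{-1}|v-w|\le Cd^{-n/p}\quad\text{a.e. in }\{d\ge16\delta\}.
\end{equation}

\textbf{Step 2: the test function.}
For $\tau\in(0,1)$ define in $B$
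$$
\eta=\min\big\{1,(1+\tau\log(2d))_+\big\},\qquad\varphi=\eta\,(u-w).
$$
The function $\eta$ equals $1$ on $B_{1/2}$, is supported in the compact set $K=\{d\ge\frac12e^{-1/\tau}\}$, and satisfies $|D\eta|\le\tau/d$. We require $32\delta\le e^{-1/\tau}$, so that \eqref{Dw} holds on $K$. Constants that also depend on $\tau$ are written $C_\tau$.

The function $\eta w$ is Lipschitz and vanishes outside $B\cap\{\ell>4\delta\}\subset\Omega$. Therefore $\varphi\in W^{1,p}_0(\Omega\cap B)\subset W^{1,p}_0(U)$, and $\varphi$ is admissible for the equations of both $u$ and $v$. By \eqref{hardy} and \eqref{Dw}, the two parts of $D\varphi$ satisfy
\begin{align*}
\|(u-w)D\eta\|_p&\le\tau\|(u-v)/d\|_p+C_\tau\delta\le C\tau+C_\tau\delta,\\
\|\eta(Du-Dw)\|_p&\le\|Du-Dv\|_p+C_\tau|S|^{1/p}\le C+C_\tau\delta^{1/p}.
\end{align*}
If $\delta$ is small in terms of $\tau$, these norms are at most $C\tau$ and $C$, respectively.

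\smallskip
\textbf{Step 3: the estimate.}
Test both equations with $\varphi$ and subtract. With all integrals over $\Omega\cap B$, this gives
\begin{align*}
\int\eta\,E(x,Du,Dw)\,dx={}&\int\langle|F|^{p-2}F,D\varphi\rangle\,dx\\
&-\int\langle\bb(x,Du)-\bA(Dv),(u-w)D\eta\rangle\,dx\\
&+\int\langle\bA(Dv)-\bb(x,Dw),\eta(Du-Dw)\rangle\,dx.
\end{align*}
By H\"older's inequality and Step~2, the first term on the right is at most $C\delta^{p-1}$ and the second at most $C\tau$. For the third, \eqref{Dw} and \eqref{close} show that $G=|\bA(Dv)-\bb(x,Dw)|$ satisfies $G\le C_\tau$ on $\Omega\cap K$, and $G\le C_\tau\theta$ on $(\Omega\cap K)\setminus S$. Hence
$$
\int_{\Omega\cap K}G^{p'}\,dx\le C_\tau\Big(\int_{\Omega\cap B}\theta\,dx+|S|\Big)\le C_\tau\delta,
$$
and the third term is at most $C_\tau\delta^{1/p'}$. Since $E\ge0$, we conclude that
\begin{equation}\label{small}
\int_{\Omega\cap B_{1/2}}E(x,Du,Dw)\,dx\le C\tau+C\delta^{p-1}+C_\tau\delta^{1/p'}.
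\end{equation}

By \eqref{Dw}, $|Dw|\le L$ in $B_{1/2}$ for some $L=L(\gamma,n,p)\ge1$. Set $N^p=2C_0L^p$. At points of $B_{1/2}$ where $|Du|>N$, inequality \eqref{E} gives $|Du|^p\le2C_0E(x,Du,Dw)$. So \eqref{concl} follows from \eqref{small} by choosing first $\tau$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:main}]
Take $N$ and $\delta$ from Lemma~\ref{L:hardy}, and choose $\mu\in(0,1)$ with $\Gamma\mu^\alpha\le\delta$. Then take $\sigma$ and $\kappa$ from Lemma~\ref{L:alt}. Decreasing $\kappa$ only strengthens \eqref{hyp}, so we may assume $\kappa\le\delta$.

Let $B=B_\rho(y)$. The first alternative of Lemma~\ref{L:alt} implies \eqref{concl} at once. If the second holds, put
$$
z=\overline u_B\in[-M,M],\qquad\bA(\xi)=\avg_{\Omega\cap B}\ba(x,z,\xi)\,dx.
$$
Then $\bA$ satisfies \eqref{ell}, and the pointwise bound in \eqref{close} holds with
$$
\theta(x)=\Gamma|u(x)-z|^\alpha+\Theta_B(x,z)+\avg_{\Omega\cap B}\Theta_B(x',z)\,dx'.
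$$
Jensen's inequality and \eqref{bmo} give $\int_{\Omega\cap B}\theta\,dx\le(\Gamma\mu^\alpha+2\delta)|B|\le3\delta|B|$. Thus Lemma~\ref{L:hardy} applies and yields \eqref{concl}.
\end{proof}

\section{Global gradient estimates}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T}]
With $N$ from Lemma~\ref{L:main}, define $\varepsilon=\varepsilon(\gamma,n,p,q)$ by
\begin{equation}\label{eps}
10^n4^q\varepsilon=\tfrac12N^{-p(q-1)},
\end{equation}
and take the corresponding $\delta$, $\sigma$ and $\kappa$. Note that $\delta$ depends only on $\gamma,n,p,q$. Set
$$
f=|Du|^p,\qquad g=f+\kappa^{-p}|F|^p,\qquad r_0=\frac{R}{10\sigma},\qquad t_0=\frac1{|B_{r_0}|}\int_\Omega g\,dx.
$$

Fix $t>t_0$, and let $y\in\Omega$ be a Lebesgue point of $g$ with $g(y)>t$. The average of $g$ over $B_r(y)$ is continuous in $r$, exceeds $t$ for small $r$, and is less than $t$ for $r\ge r_0$. Hence there is a largest radius $r_y<r_0$ at which it equals $t$, and it is at most $t$ for all larger radii. Lemma~\ref{L:main}, with $\rho=10r_y$ and $\lambda^p=t$, gives
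$$
\int_{B_{5r_y}(y)\cap\{f>N^pt\}}f\,dx\le10^n\varepsilon\,t\,|B_{r_y}|.
$$
Splitting $t|B_{r_y}|=\int_{B_{r_y}(y)}g\,dx$ according to whether $2g>t$ or not, we also have
$$
t\,|B_{r_y}|\le\int_{B_{r_y}(y)\cap\{2g>t\}}2g\,dx.
$$
By Vitali's lemma, there are countably many disjoint balls $B_{r_y}(y)$ whose fivefold enlargements cover almost all of $\{g>t\}\supset\{f>N^pt\}$. Summing over them,
\begin{equation}\label{level}
\int_{\{f>N^pt\}}f\,dx\le10^n\varepsilon\int_{\{2g>t\}}2g\,dx\qquad\text{for all }t>t_0.
\end{equation}

Let $T>t_0$ and $\Phi(s)=s\min\{s,T\}^{q-1}$. This function is increasing, and $\Phi(cs)\le c^q\Phi(s)$ for $c\ge1$. For $t\le t_0$, bound the left side of \eqref{level} by $\int_\Omega f\,dx$. Multiplying by $(q-1)t^{q-2}$ and integrating over $(0,T)$, we obtain from Fubini's theorem
\begin{align*}
N^{-p(q-1)}\int_\Omega\Phi(f)\,dx&\le\int_\Omega f\min\{N^{-p}f,T\}^{q-1}\,dx\\
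&\le t_0^{q-1}\int_\Omega f\,dx+10^n\varepsilon\int_\Omega\Phi(2g)\,dx.
\end{align*}
Now $\Phi(2g)\le\Phi(4f)+\Phi(4\kappa^{-p}|F|^p)\le4^q\big(\Phi(f)+\kappa^{-pq}|F|^{pq}\big)$, and $\Phi(f)\le T^{q-1}f$ is integrable. By \eqref{eps} the term with $\Phi(f)$ can be absorbed. Letting $T\to\infty$, we arrive at
$$
\int_\Omega|Du|^{pq}\,dx\le2N^{p(q-1)}t_0^{q-1}\int_\Omega f\,dx+\kappa^{-pq}\int_\Omega|F|^{pq}\,dx.
$$
Finally, \eqref{energy} and H\"older's inequality give
$$
t_0^{q-1}\int_\Omega f\,dx\le|B_{r_0}|^{1-q}\Big(\int_\Omega g\,dx\Big)^q\le(C\kappa^{-p})^q\Big(\frac{|\Omega|}{|B_{r_0}|}\Big)^{q-1}\int_\Omega|F|^{pq}\,dx.
$$
Since $r_0=R/(10\sigma)$, this proves \eqref{main}.
\end{proof}

\section{Refinements of the gradient estimates}\label{S6}

Condition \eqref{hol} was used only to choose $\mu$ and $\theta$ in the proof of Lemma~\ref{L:main}. The same argument therefore gives the estimate for merely continuous nonlinearities, known from \cite{BPS2,N}, again with $\delta$ independent of $M$ and of the modulus. Suppose that
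\begin{equation}\label{cont}
|\ba(x,z_1,\xi)-\ba(x,z_2,\xi)|\le\omega(|z_1-z_2|)\,|\xi|^{p-1}\qquad\text{for }z_1,z_2\in[-M,M],
\end{equation}
where $\omega(s)\to0$ as $s\to0^+$.

\begin{theorem}
Theorem~\ref{T} remains true with \eqref{cont} in place of \eqref{hol}, with the same $\delta=\delta(\gamma,n,p,q)$ and with $C=C(\gamma,n,p,q,\omega,M)$.
\end{theorem}

\begin{proof}
Choose $m>0$ such that $\omega\le\delta/2$ on $(0,m]$. By \eqref{cont} and the growth bound in \eqref{ell},
$$
|\ba(x,u(x),\xi)-\ba(x,z,\xi)|\le\Big(\frac\delta2+\frac{2|u(x)-z|}{\gamma m}\Big)|\xi|^{p-1}\qquad\text{for }|z|\le M.
$$
In the proof of Lemma~\ref{L:main}, use this bracket instead of $\Gamma|u(x)-z|^\alpha$ and take $\mu\le\gamma m\delta/4$. Then \eqref{close} holds as before, and the rest of the proof is unchanged.
\end{proof}

\end{document}
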